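\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Coef}{coef}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\rsum}{\sideset{}{^*}\sum}

\title{Tropical Mirror Symmetry in Dimension One\\ via Flows and Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
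B\"ohm, Goldner and Markwig showed that the tropical descendant Gromov--Witten invariants of an elliptic curve with a fixed source graph are the coefficients of a Feynman integral, and that their generating series is quasimodular. We give a short proof of both statements by a computation with formal power series. The two sides of the mirror relation are the same sum over the integer flows on the graph. After a deformation of its denominators, one partial fraction identity for cuts breaks this sum into products of sums in one variable, whose coefficients are Eisenstein series and their derivatives. The proof needs no elliptic functions, Jacobi forms or contour integrals. It also yields a formula for the Feynman integral as a sum over spanning trees.
\end{abstract}

\section{Introduction}

\subsection{Context: Feynman integrals and quasimodular forms}

Mirror symmetry for an elliptic curve expresses generating series of Hurwitz numbers through Feynman integrals, and these series are quasimodular forms \cite{Dij,KZ}. B\"ohm, Bringmann, Buchholz and Markwig \cite{BBBM} found that for tropical covers the relation holds one graph at a time. B\"ohm, Goldner and Markwig extended it to descendant invariants. Their main result \cite[Theorem~1.1]{BGM}, made precise in \cite[Theorem~2.19 and Corollary~2.29]{BGM}, is the following.

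\begin{Theorem}\label{thm-intro}
The generating series of the tropical descendant Gromov--Witten invariants of an elliptic curve with a fixed source graph
\begin{enumerate}\itemsep=0pt
\item[$(a)$] equals the Feynman integral of that graph, and
\item[$(b)$] is a quasimodular form of mixed weight.
\end{enumerate}
\end{Theorem}

In \cite{BGM}, part $(a)$ is proved by bijections between tropical covers, graph covers and tuples of monomials. Part $(b)$ is the harder half. It is deduced there from a theorem of Goujard and M\"oller \cite[Theorem~6.1]{GM}, whose proof takes contour integrals of products of derivatives of the Weierstrass function, one variable at a time. Ellipticity is lost after the first integration, so the induction has to run in a larger ring of quasi-elliptic functions of several variables. Oberdieck and Pixton \cite[Appendix~A]{ObP} gave a proof by iterated residues of elliptic functions, and Li and Zhou \cite{LZ} gave one by regularized integrals on configuration spaces. Mozgovoy's recent treatment of graph sums \cite[Section~4]{Moz} again rests on quasi-elliptic functions.

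\subsection{Part I: A proof by flows and cuts}

We prove both parts of Theorem~\ref{thm-intro}, for each order of the vertices separately (Theorem~\ref{thm-main}). There are two steps.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] The signed slopes $w_e$ of a tropical cover form a flow on the graph. Summing over the number of times that each edge winds around the circle turns the generating series into
\[
\sum_{\text{flows } w}\ \frac{\text{polynomial in } w}{\prod_e (1-q^{w_e})}.
\]
Multiplying out the propagators gives the same sum.
\item[$(b)$] Along a cut of the graph, the monomials $q^{\pm w_e}$ have product $1$. We replace $q^{w_e}$ by $y_eq^{w_e}$ with generic $y_e$. The denominators in a cut then have no common zero, so partial fractions remove one of them. When no cut is left, the remaining $w_e$ are independent variables, and the sum factors.
\end{enumerate}

Step $(a)$ is a condensed form of the edge-by-edge count of \cite{BBBM,BGM,GM}, and we claim no new idea for it. The simplification lies in step $(b)$, where two short lemmas and an induction on a set of edges replace the function theory in several variables.

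We use two outside results. One is the formula \eqref{eq-onepoint} of Okounkov and Pandharipande, which evaluates the vertex multiplicities in the definition of the tropical invariants and plays the same role in \cite{BGM}. The other is the classical fact that Eisenstein series and their derivatives are quasimodular.

The work closest to step $(b)$ is that of Milas and van Ittersum \cite{MvI} on $q$-series attached to root systems. They too start directly from a lattice sum. They sum over the complement of a hyperplane arrangement, and show by reduction procedures and induction on the rank that the result is a quasi-Jacobi form in several variables. In our setting the deformation lets us sum over a whole lattice, which stays fixed during the proof. All poles stay simple, and no transformation law is needed.

The individual tools are old. Evaluating lattice sums by partial fractions goes back to Eisenstein (see \cite{Weil}), and was applied to graph sums on a torus by D'Hoker and Green \cite{DG}. Partial fractions for denominators like ours are studied by Szenes \cite{Sz} and by De Concini and Procesi \cite{DP}. Our way of summing divergent series, and of taking a constant term along a generic direction, is borrowed from lattice point counting after Brion, Lawrence, Khovanskii--Pukhlikov and Barvinok (see \cite{Bar}). The deformed propagator is Kronecker's function \cite{Weil,Za91}, which Zhou \cite{Zh} has used to compute Gromov--Witten series of elliptic curves.

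\subsection{Part II: Spanning trees and the highest weight}

The coefficients in our partial fraction decomposition can be written down. This gives a formula for the Feynman integral as a sum over spanning trees (Theorem~\ref{thm-trees}). From it we recover, for graph sums, the result of \cite{ObP} (see also \cite{LZ}) that averaging over the orders of the vertices extracts the part of highest weight. It follows that the weight bound of Theorem~\ref{thm-main} is attained whenever the series is nonzero.

Section~\ref{sec-main} contains the complete proof of Theorem~\ref{thm-intro}. Section~\ref{sec-trees} contains the supplement on spanning trees.

\section{Tropical mirror symmetry via flows and cuts}\label{sec-main}

\subsection{Tropical descendant invariants}

A \emph{Feynman graph} is a connected graph $\Gamma$ with vertices $x_1,\dots,x_n$ and edges labeled $e=1,\dots,r$. Loops and multiple edges are allowed. Fix such a graph with $r\geq1$, and a genus function $\underline g=(g_1,\dots,g_n)\in\NN^n$ such that
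\[
k_i:=\val(x_i)-2+2g_i\geq 0\qquad\text{for all } i.
\]
Then $\sum k_i=2g-2$, where $g=h^1(\Gamma)+\sum g_i$. On the tropical elliptic curve $E_\TT=\RR/\ZZ$ fix the base point $p_0=0$ and points $0<p_1<\dots<p_n<1$. An \emph{order} is a permutation $\Omega$ of $\{1,\dots,n\}$. We say that $x_i$ precedes $x_j$ if $\Omega(i)<\Omega(j)$.

\begin{Definition}[labeled tropical covers]
A \emph{labeled tropical cover} of type $\Gamma$ and order $\Omega$ consists of positive edge lengths on $\Gamma$ and a continuous map $\pi\colon\Gamma\to E_\TT$ with $\pi(x_i)=p_{\Omega(i)}$, subject to two conditions. First, $\pi$ is affine on each edge $e$, and the absolute value of its slope is a positive integer $\omega(e)$. Second, $\pi$ is \emph{balanced}: the partitions $\mu^i$ and $\nu^i$, formed by the values of $\omega$ on the flags at $x_i$ that map to the left and to the right of $\pi(x_i)$, have the same size. Covers that differ by an isometry preserving the labels are identified.

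The \emph{multidegree} $\underline a\in\NN^r$ of $\pi$ has entries $a_e=\omega(e)\cdot|\pi^{-1}(p_0)\cap e|$. The \emph{multiplicity} of $\pi$ is
\[
\prod_{e=1}^r\omega(e)\cdot\prod_{i=1}^n\langle\mu^i|\tau_{k_i}(pt)|\nu^i\rangle^{\PP^1}_{g_i}.
\]
We write $\langle\tau_{k_1}(pt)\cdots\tau_{k_n}(pt)\rangle^{E,\underline a,\trop}_{\Gamma,\Omega}$ for the sum of the multiplicities of the covers of multidegree $\underline a$.
\end{Definition}

These are the covers of \cite[Definition~2.18]{BGM}, with the contracted marked end at each vertex left out. The factor at $x_i$ is a connected Gromov--Witten invariant of $\PP^1$ relative to $0$ and $\infty$, with the preimages of these two points marked. Put $\cS(z)=\sinh(z/2)/(z/2)$, an even power series. By \cite[Theorem~2]{OP}, for partitions $\mu$, $\nu$ of the same positive integer,
\begin{equation}\label{eq-onepoint}
\sum_{g\geq0}\langle\mu|\tau_{2g-2+\ell(\mu)+\ell(\nu)}(pt)|\nu\rangle^{\PP^1}_{g}\,z^{2g}
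=\frac{\prod_j\cS(\mu_jz)\prod_j\cS(\nu_jz)}{\cS(z)}.
\end{equation}

\subsection{Feynman integrals}

We denote the tail and head of an oriented edge $e$ by $x_{e^-}$ and $x_{e^+}$. An order $\Omega$ orients each non-loop edge so that its tail precedes its head. For a loop, $e^-=e^+$.

\begin{Definition}[Feynman integrals, {\cite[Definition~2.14]{BGM}}]
Put $X_e=x_{e^-}/x_{e^+}$ and $\cS_e(w)=\cS(wz_{e^-})\cS(wz_{e^+})$. The \emph{propagator} of the edge $e$ is
\begin{align*}
\tilde P_e&=\sum_{w\geq1}w\,\cS_e(w)X_e^w+\sum_{a\geq1}\sum_{w|a}w\,\cS_e(w)\big(X_e^w+X_e^{-w}\big)q_e^a&&\text{if $e$ is not a loop},\\
\tilde P_e&=\sum_{a\geq1}\sum_{w|a}w\,\cS_e(w)\,q_e^a&&\text{if $e$ is a loop}.
\end{align*}
The \emph{refined Feynman integral} is
\[
I_{\Gamma,\underline g,\Omega}(q_1,\dots,q_r)=\Coef_{[z_1^{2g_1}\cdots z_n^{2g_n}]}\Coef_{[x_1^0\cdots x_n^0]}\ \prod_{i=1}^n\frac1{\cS(z_i)}\prod_{e=1}^r\tilde P_e.
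\]
Setting all $q_e$ equal to $q$ gives the \emph{Feynman integral} $I_{\Gamma,\underline g,\Omega}(q)$.
\end{Definition}

\subsection{The mirror symmetry theorem}

The ring of quasimodular forms is the polynomial ring $\QQ[E_2,E_4,E_6]\subset\QQ[[q]]$, where the Eisenstein series $E_k$ has weight $k$. Let $\QM_k$ be its part of weight $k$, and let $\QM_{\leq k}=\bigoplus_{j\leq k}\QM_j$.

\begin{Theorem}[tropical mirror symmetry and quasimodularity]\label{thm-main}
For all $\Gamma$, $\underline g$ and $\Omega$ as above,
\begin{enumerate}
\item[$(a)$] $\displaystyle\sum_{\underline a\in\NN^r}\langle\tau_{k_1}(pt)\cdots\tau_{k_n}(pt)\rangle^{E,\underline a,\trop}_{\Gamma,\Omega}\,q_1^{a_1}\cdots q_r^{a_r}=I_{\Gamma,\underline g,\Omega}(q_1,\dots,q_r)$;
\item[$(b)$] $I_{\Gamma,\underline g,\Omega}(q)$ is a quasimodular form of mixed weight at most $2\big(r+\sum_ig_i\big)$.
\end{enumerate}
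\end{Theorem}

Summing $(a)$ over all orders gives \cite[Theorem~2.19]{BGM}. If one forgets the edge labels and weights each cover by the inverse of its number of automorphisms, the series in $q$ is divided by a constant, by the orbit--stabilizer formula. Moreover, only finitely many triples $(\Gamma,\underline g,\Omega)$ belong to given $k_1,\dots,k_n$. So $(b)$ also gives the quasimodularity of the unlabeled series and of the full generating series.

We prove $(a)$ in Section~\ref{sec-flows} and $(b)$ in Section~\ref{sec-qm}.

\subsection{The sum over flows}\label{sec-flows}

\begin{Definition}[flows and cuts]
Let $\Gamma$ be oriented. A \emph{flow} is a vector $w\in\ZZ^r$ with $\sum_{e^-=i}w_e=\sum_{e^+=i}w_e$ for all $i$. The flows form a lattice $\Lambda$. Let $\Lambda^\circ$ be the set of flows that are nonzero on every edge and negative on every loop.

The \emph{cut} of a set $U$ of vertices is the vector $\varepsilon\in\{0,\pm1\}^r$ with $\varepsilon_e=1$ if $e$ leaves $U$, $\varepsilon_e=-1$ if $e$ enters $U$, and $\varepsilon_e=0$ otherwise.
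\end{Definition}

Adding the flow conditions at the vertices of $U$ gives
\begin{equation}\label{eq-cutflow}
\sum_e\varepsilon_ew_e=0\qquad\text{for all } w\in\Lambda.
\end{equation}

Now orient $\Gamma$ by $\Omega$, and put
\[
M(w)=\Coef_{[z_1^{2g_1}\cdots z_n^{2g_n}]}\ \prod_{i=1}^n\frac1{\cS(z_i)}\prod_{e=1}^r\cS_e(w_e).
\]
This is a polynomial of degree at most $2\sum g_i$ which is even in each $w_e$. We will show that both sides of Theorem~\ref{thm-main}$(a)$ equal
\begin{equation}\label{eq-flowsum}
\sum_{w\in\Lambda^\circ}M(w)\prod_{e=1}^r\frac{w_e}{1-q_e^{w_e}}.
\end{equation}
Fractions are always expanded in nonnegative powers of $q$, so that
\begin{equation}\label{eq-geom}
\frac{w}{1-q^w}=\sum_{m\geq0}|w|\,q^{wm}\quad\text{if } w>0,\qquad\quad
\frac{w}{1-q^w}=\sum_{m<0}|w|\,q^{wm}\quad\text{if } w<0.
\end{equation}
The term of $w$ in \eqref{eq-flowsum} thus has order at least $N(w):=\sum_{w_e<0}|w_e|$. Every non-loop edge occurs in the cut of an initial segment of the order, and such a cut has no negative entries. Hence \eqref{eq-cutflow} gives
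\begin{equation}\label{eq-bound}
|w_e|\leq N(w)\qquad\text{for all $e$ and all } w\in\Lambda^\circ.
\end{equation}
In particular, \eqref{eq-flowsum} converges as a formal power series.

\begin{proof}[Proof of Theorem~\ref{thm-main}$(a)$]
By \eqref{eq-geom},
\[
\tilde P_e=\sum_w\cS_e(w)\,\frac{w}{1-q_e^w}\,X_e^w,
\]
where $w$ runs over the nonzero integers, or over the negative integers if $e$ is a loop. The monomial $\prod_eX_e^{w_e}$ equals $1$ exactly when $w$ is a flow. So the Feynman integral is \eqref{eq-flowsum}.

For the covers, traverse each non-loop edge from tail to head, and each loop in the direction in which its slope is negative. On the edge $e$, the map $\pi$ lifts to a path in $\RR$ of some slope $w_e\neq0$ from $p_{\Omega(e^-)}$ to $p_{\Omega(e^+)}+m_e$, with $m_e\in\ZZ$. The integers $w_e$, $m_e$ classify the covers, and they are subject to exactly two conditions. Balancing says that $w$ is a flow. Positivity of the length $(p_{\Omega(e^+)}-p_{\Omega(e^-)}+m_e)/w_e$ says that $m_e\geq0$ if $w_e>0$, and $m_e<0$ if $w_e<0$. The path meets $|m_e|$ integers, so $a_e=w_em_e$. By \eqref{eq-onepoint}, the multiplicity is $M(w)\prod_e|w_e|$. Summing over the $m_e$ with \eqref{eq-geom} gives \eqref{eq-flowsum} again.
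\end{proof}

\begin{Example}
Let $\Gamma$ be a triangle and $\underline g=(1,0,0)$. The flows are $(w,w,-w)$, and $M=(2w^2-1)/24$. Pairing $w$ with $-w$, we find
\begin{align*}
I_{\Gamma,\underline g,\Omega}(q)&=\sum_{w\neq0}\frac{2w^2-1}{24}\cdot\frac{w^3q^w}{(1-q^w)^3}
=\frac1{24}\sum_{w,m\geq1}\big(2w^5-w^3\big)m^2q^{wm}\\
&=\frac1{24}q+\frac52q^2+\frac{39}2q^3+\frac{278}3q^4+\cdots,
\end{align*}
in agreement with \cite[Example~2.28]{BGM}.
\end{Example}

\subsection{Quasimodularity}\label{sec-qm}

For even $k\geq2$, the Eisenstein series $G_k=-\frac{B_k}{2k}+\sum_{m,j\geq1}m^{k-1}q^{mj}$ lies in $\QM_k$, and the derivation $D=q\frac{d}{dq}$ maps $\QM_k$ to $\QM_{k+2}$ (see \cite[Sections~2 and~5]{Za08}). Therefore
\begin{equation}\label{eq-eis}
\sum_{m,j\geq1}m^\alpha j^\beta q^{mj}\in\QM_{\leq\alpha+\beta+1}\qquad\text{if $\alpha,\beta\geq0$ and $\alpha+\beta$ is odd},
\end{equation}
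because this series is $D^{\min(\alpha,\beta)}G_{|\alpha-\beta|+1}$ up to an additive constant. This is all that we need to know about quasimodular forms.

\begin{Theorem}[sums over flows]\label{thm-flows}
Let $\Gamma$ be a connected graph without loops, with $r\geq0$ edges, oriented by an order $\Omega$. Let $H\in\QQ[w_1,\dots,w_r]$ be divisible by $w_1\cdots w_r$. Then
\[
\Phi_\Omega(H):=\sum_{w\in\Lambda^\circ}\frac{H(w)}{\prod_e(1-q^{w_e})}\ \in\ \QM_{\leq r+\deg H}.
\]
\end{Theorem}

For the proof we introduce one more variable $t$ and work in the ring $A=\QQ((t))[[q]]$. Weights are recorded by the subspaces
\[
R_k=\bigg\{\sum_{j\geq-k}f_jt^j\ :\ f_j\in\QM_{\leq k+j}\bigg\}\subset A,\qquad k\geq0.
\]
Clearly $R_k\subset R_{k+1}$, $R_kR_l\subset R_{k+l}$ and $t^{-k}\QQ[[t]]\subset R_k$. Put
\[
y_e=\exp(2^et),\qquad y^w=\prod_ey_e^{w_e},\qquad b_e(w)=\frac1{1-y_eq^{w_e}}\in A,\qquad b_F=\prod_{e\in F}b_e,
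\]
where $F$ is a set of edges. Note that $b_e(w)$ is defined also when $w_e=0$. A nonempty signed sum of distinct powers of $2$ is nonzero, so
\begin{equation}\label{eq-generic}
y^c\neq1\quad\text{and}\quad\frac1{1-y^c}\in t^{-1}\QQ[[t]]\qquad\text{for all nonzero } c\in\{0,\pm1\}^r.
\end{equation}

\begin{Lemma}[partial fractions along a cut]\label{lem-cut}
Let $C$ be the support of a nonzero cut $\varepsilon$. As a function on $\Lambda$, the product $b_C$ is a linear combination of the $b_{C'}$ with $C'\subsetneq C$, with coefficients in $t^{-1}\QQ[[t]]$.
\end{Lemma}

\begin{proof}
By \eqref{eq-cutflow}, $\prod_{\varepsilon_e=1}y_eq^{w_e}=y^\varepsilon\prod_{\varepsilon_e=-1}y_eq^{w_e}$. Multiply by $b_C$ and use $y_eq^{w_e}b_e=b_e-1$ to get
\[
\prod_{\varepsilon_e=1}(b_e-1)\prod_{\varepsilon_e=-1}b_e\ =\ y^\varepsilon\prod_{\varepsilon_e=1}b_e\prod_{\varepsilon_e=-1}(b_e-1).
\]
After expanding, $b_C$ has coefficient $1$ on the left and $y^\varepsilon$ on the right. Solve for $b_C$ using \eqref{eq-generic}.
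\end{proof}

The terms produced by Lemma~\ref{lem-cut} need not have convergent sums over $\Lambda$. We sum them by the rule that sums a geometric series.

Let $L$ be a subgroup of $\ZZ^r$. Call $f\colon L\to A$ \emph{small} if, for each $N$, all but finitely many of its values are divisible by $q^N$. For $c\in L$ put $\Delta_cf(w)=f(w)-f(w-c)$. If $f$ is small, then so is $\Delta_cf$, and
\begin{equation}\label{eq-shift}
\sum_{w\in L}y^w\Delta_cf(w)=(1-y^c)\sum_{w\in L}y^wf(w).
\end{equation}

\begin{Definition}[regularized sums]
Let $f\colon L\to A$ be a function such that $\Delta_{c_1}\cdots\Delta_{c_j}f$ is small for some $c_1,\dots,c_j\in L$ with all $y^{c_i}\neq1$. We set
\[
\rsum_{w\in L}y^wf(w)=\frac1{(1-y^{c_1})\cdots(1-y^{c_j})}\sum_{w\in L}y^w\Delta_{c_1}\cdots\Delta_{c_j}f(w).
\]
\end{Definition}

The operators $\Delta_c$ commute, and by \eqref{eq-shift} the value does not change when the list $c_1,\dots,c_j$ is extended. Any two lists have a common extension. Hence the regularized sum is well defined and $A$-linear, and for small $f$ it is the ordinary sum. It also obeys a \emph{product rule}. Suppose that $L=\bigoplus_i\ZZ c_i$ with all $y^{c_i}\neq1$, and that $f$ is a product of functions $f_i$ on the summands, each made small by a power of $\Delta_{c_i}$. Applying all these powers to $f$ shows that its regularized sum exists and is the product of those of the $f_i$.

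\begin{Lemma}[sums in one variable]\label{lem-one}
Let $c\in\{0,\pm1\}^r$ be nonzero, let $u=y^c$, and identify $\ZZ c$ with $\ZZ$. For every $l\geq0$ and every edge $e$,
\[
\rsum_{m\in\ZZ}u^mm^l=0\qquad\text{and}\qquad\rsum_{m\in\ZZ}u^m\frac{m^l}{1-y_eq^m}\in R_{l+1}.
\]
In both cases $\Delta_c^{l+1}$ makes the function small.
\end{Lemma}

\begin{proof}
The operator $\Delta_c^{l+1}$ annihilates $m^l$, which gives the first claim. For the second, write
\begin{equation}\label{eq-three}
\frac1{1-y_eq^m}=\mathbf 1_{m>0}+\frac{\mathbf 1_{m=0}}{1-y_e}+\rho(m),
\end{equation}
where $\rho(0)=0$ and $\rho(\pm m)=\pm\sum_{j\geq1}y_e^{\pm j}q^{mj}$ for $m>0$. The function $\Delta_c^{l+1}(m^l\mathbf 1_{m>0})$ has integer values and finite support. So by \eqref{eq-generic} the first term contributes an element of $t^{-l-1}\QQ[[t]]$. The second term contributes an element of $t^{-1}\QQ[[t]]$. The third term is small. With $u=\exp(\kappa t)$, it contributes
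\[
\sum_{m,j\geq1}m^l\big(u^my_e^j-(-1)^lu^{-m}y_e^{-j}\big)q^{mj}
=\sum_{\substack{k\geq0\\ k+l\text{ odd}}}\frac{2t^k}{k!}\sum_{m,j\geq1}m^l(\kappa m+2^ej)^kq^{mj}.
\]
By \eqref{eq-eis}, the coefficient of $t^k$ lies in $\QM_{\leq k+l+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-flows}]
We show by induction on $|F|$ that for every set $F$ of edges the regularized sum
\begin{equation}\label{eq-claim}
\rsum_{w\in\Lambda}y^wH(w)\,b_F(w)\qquad\text{exists and lies in } R_{|F|+\deg H}.
\end{equation}

Suppose first that deleting $F$ disconnects $\Gamma$. The vertex set of one component then has a nonzero cut with support in $F$. By Lemma~\ref{lem-cut}, $b_F$ is a linear combination of the $b_{F'}$ with $F'\subsetneq F$, with coefficients in $R_1$. So \eqref{eq-claim} follows by induction.

Otherwise, and in particular if $F$ is empty, there is a spanning tree $T$ disjoint from $F$. Each edge $e\notin T$ closes a cycle with $T$, which is a flow $c_e\in\{0,\pm1\}^r$ with value $1$ on $e$. These flows form a basis of $\Lambda$, and $w=\sum_{e\notin T}w_ec_e$ for every flow $w$. On $\Lambda$ we can therefore write $H$ as a linear combination of monomials $\prod_{e\notin T}w_e^{l_e}$ with $\sum l_e\leq\deg H$. For each monomial, the product rule splits the sum into one sum as in Lemma~\ref{lem-one} for each $e\notin T$. This factor is $0$ if $e\notin F$, and it lies in $R_{l_e+1}$ if $e\in F$. This proves \eqref{eq-claim}.

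Now let $F$ be the set of all edges. The function $Hb_F$ vanishes outside $\Lambda^\circ$, and its value at $w\in\Lambda^\circ$ lies in $q^{N(w)}\QQ[[t,q]]$. By \eqref{eq-bound} it is small. So \eqref{eq-claim} is an ordinary sum of power series in $t$ and $q$, and its coefficient of $t^0$ is $\Phi_\Omega(H)$. By the definition of $R_{r+\deg H}$, this coefficient lies in $\QM_{\leq r+\deg H}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}$(b)$]
Set all $q_e=q$ in \eqref{eq-flowsum}, and expand $M(w)\prod_ew_e$ into monomials $\prod_ew_e^{2j_e+1}$ with $\sum j_e\leq\sum g_i$. Loops do not enter the flow conditions. So for each monomial, a loop $e$ splits off the factor $\sum_{w,m\geq1}w^{2j_e+1}q^{wm}$, which lies in $\QM_{\leq2j_e+2}$ by \eqref{eq-eis}. Theorem~\ref{thm-flows} applies to the remaining sum, over the flows on $\Gamma$ with its loops deleted. The product is quasimodular of mixed weight at most $\sum_e(2j_e+2)\leq2\big(r+\sum g_i\big)$.
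\end{proof}

\section{Feynman integrals and spanning trees}\label{sec-trees}

\subsection{The sum over spanning trees}

Let $\Gamma$ be a connected graph without loops, and let $H=\prod_ew_e^{2j_e+1}$. By the last proof, the series $\Phi_\Omega(H)$ determine all Feynman integrals. To compare different orders, we fix one orientation of $\Gamma$ and use it to define $\Lambda$, the cuts and the $b_e$. Lemma~\ref{lem-cut} and \eqref{eq-claim} hold for any orientation, with the same proofs. Given $\Omega$, put $\delta_e=1$ if the head of $e$ precedes its tail, and $\delta_e=0$ otherwise.

For a spanning tree $T$ and $e\in T$, let $\varepsilon(T,e)$ be the cut that is $1$ on $e$ and $0$ on the other edges of $T$. Put
\[
Y_{T,e}=y^{\varepsilon(T,e)},\qquad K_T=\rsum_{w\in\Lambda}y^wH(w)\prod_{e\notin T}b_e(w).
\]
As we saw, $K_T$ is a linear combination of products of the sums in Lemma~\ref{lem-one}. These sums are explicit. The first term of \eqref{eq-three} contributes the rational function $\big(u\frac{d}{du}\big)^l\frac{u}{1-u}$. Hence the second sum in Lemma~\ref{lem-one} is the value of $\partial_\xi^lK$ at $\xi=\log u$, $\eta=\log y_e$, where
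\begin{align}
K(\xi,\eta)&=\frac{\exp\xi}{1-\exp\xi}+\frac1{1-\exp\eta}+2\sum_{m,j\geq1}\sinh(m\xi+j\eta)\,q^{mj}\nonumber\\
&=-\frac1\xi-\frac1\eta+2\sum_{\alpha+\beta\text{ odd}}D^{\min(\alpha,\beta)}G_{|\alpha-\beta|+1}\,\frac{\xi^\alpha\eta^\beta}{\alpha!\,\beta!}.\label{eq-kronecker}
\end{align}
Up to sign, this is Kronecker's function, with the expansion given in \cite[Section~3]{Za91}.

\begin{Theorem}[spanning tree formula]\label{thm-trees}
With $T$ running over the spanning trees of $\Gamma$,
\begin{equation}\label{eq-trees}
\sum_TK_T\prod_{e\in T}\frac{Y_{T,e}^{\delta_e}}{1-Y_{T,e}}=\Phi_\Omega(H)+O(t).
\end{equation}
\end{Theorem}

\begin{proof}
Reversing an edge replaces $w$ by $-w$, which turns $w^{2j+1}\frac1{1-q^w}$ into $w^{2j+1}\big(\frac1{1-q^w}-1\big)$. So, as at the end of the proof of Theorem~\ref{thm-flows},
\[
\sum_{w\in\Lambda}y^wH(w)\prod_e(b_e-\delta_e)=\Phi_\Omega(H)+O(t).
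\]
Repeated use of Lemma~\ref{lem-cut} gives an identity
\begin{equation}\label{eq-decomp}
\prod_e(b_e-\delta_e)=\sum_F\lambda_Fb_F,\qquad\lambda_F\in\QQ((t)),
\end{equation}
where each $F$ is disjoint from some spanning tree. By the proof of \eqref{eq-claim}, only the complements $F=T^c$ of spanning trees contribute to the regularized sum, and they contribute $\lambda_{T^c}K_T$.

It remains to find $\lambda_{T^c}$. The derivation of \eqref{eq-decomp} uses only the relations $\prod_eQ_e^{\varepsilon_e}=1$ among the quantities $Q_e=q^{w_e}$. So \eqref{eq-decomp} remains true if the $Q_f$ with $f\notin T$ are indeterminates and $Q_e=\prod_{f\notin T}Q_f^{(c_f)_e}$ for $e\in T$. Multiply it by $\prod_{f\notin T}(1-y_fQ_f)$, and then set $Q_f=y_f^{-1}$ for all $f\notin T$. For $e\in T$, the relation of the cut $\varepsilon(T,e)$ becomes $y_eQ_e=Y_{T,e}\neq1$, so $b_e$ has no pole there. On the right only $\lambda_{T^c}$ survives, since no other $F$ contains $T^c$. On the left we get $\prod_{e\in T}\big(\frac1{1-Y_{T,e}}-\delta_e\big)$, which is the product in \eqref{eq-trees}.
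\end{proof}

\begin{Example}
Let $\Gamma$ consist of three edges from $x_1$ to $x_2$, let $\underline g=0$, and let $\Omega$ be the identity. One application of Lemma~\ref{lem-cut} suffices:
\[
(1-y_1y_2y_3)\,b_1b_2b_3=b_1b_2+b_1b_3+b_2b_3-b_1-b_2-b_3+1.
\]
The first three terms belong to the three spanning trees, and the last four contribute $0$. With $H=w_1w_2w_3$, the expansion \eqref{eq-kronecker} leads to
\[
I_{\Gamma,0,\Omega}(q)=8\,G_2\,DG_2+\tfrac13DG_4=12q^2+96q^3+360q^4+\cdots.
\]
\end{Example}

\subsection{From spanning trees to the highest weight}

\begin{Corollary}[{cf.\ \cite[Appendix~A]{ObP} and \cite{LZ}}]\label{cor-average}
For every order $\Omega$, the part of weight $r+\deg H$ of $\Phi_\Omega(H)$ is the average $\frac1{n!}\sum_{\Omega'}\Phi_{\Omega'}(H)$.
\end{Corollary}

\begin{proof}
We show that both are the coefficient of $t^0$ in
\begin{equation}\label{eq-top}
\sum_TK_T\prod_{e\in T}\frac{-1}{\log Y_{T,e}}.
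\end{equation}
Since $H$ is homogeneous, \eqref{eq-kronecker} shows that the coefficient of $t^j$ in $K_T$ has pure weight $(r-n+1)+\deg H+j$. The product over $e\in T$ in \eqref{eq-trees} lies in $t^{1-n}\QQ[[t]]$, and its leading term is the product in \eqref{eq-top}. Only this leading term contributes to the weight $r+\deg H$ in the coefficient of $t^0$. This proves the claim for the part of highest weight.

For the average, take $\theta\in(0,1)^n$ with distinct entries, and let $\Omega'$ be the order of these entries. Put $\phi_e=\theta_{e^+}-\theta_{e^-}$. With $\delta_e$ defined by $\Omega'$, the number $\phi_e+\delta_e$ is the fractional part $\{\phi_e\}$. For each $T$ we have $\phi=\sum_{e\in T}\phi_e\,\varepsilon(T,e)$, because both sides are coboundaries of functions on the vertices and they agree on $T$. Multiplying \eqref{eq-trees} by $y^\phi=1+O(t)$ therefore gives
\[
\sum_TK_T\prod_{e\in T}\frac{Y_{T,e}^{\{\phi_e\}}}{1-Y_{T,e}}=\Phi_{\Omega'}(H)+O(t).
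\]
Average each coefficient over $\theta$. All orders are equally likely, and the $\{\phi_e\}$ with $e\in T$ are independent and uniformly distributed on $(0,1)$. Since $\int_0^1\frac{Y^v}{1-Y}\,dv=-1/\log Y$, the left side becomes \eqref{eq-top}.
\end{proof}

We now allow loops again.

\begin{Corollary}
Let $\Gamma$, $\underline g$ and $\Omega$ be as in Theorem~$\ref{thm-main}$. If $\Gamma$ has a bridge, then $I_{\Gamma,\underline g,\Omega}(q)=0$. Otherwise its part of weight $2\big(r+\sum g_i\big)$ is nonzero.
\end{Corollary}

\begin{proof}
By \eqref{eq-cutflow}, every flow vanishes on a bridge. Suppose that there is no bridge. Then every edge lies on a cycle, so a generic flow is nonzero on all edges, and $\Lambda^\circ$ is not empty.

The part of degree $2\sum g_i$ of $M$ is $\Coef_{[z_1^{2g_1}\cdots z_n^{2g_n}]}\prod_e\cS_e(w_e)$, a nonzero polynomial with nonnegative coefficients. By the proof of Theorem~\ref{thm-main}$(b)$ and Corollary~\ref{cor-average}, the part of weight $2\big(r+\sum g_i\big)$ is thus a nonempty sum, with positive coefficients, of products of one Eisenstein series $G_{2j_e+2}$ for each loop and one average $\frac1{n!}\sum_{\Omega'}\Phi_{\Omega'}(H)$. By \eqref{eq-geom}, each average is a nonzero series with nonnegative coefficients. Each $G_k$ tends to $+\infty$ as $q$ increases to $1$. So the sum is positive for real $q$ close to $1$.
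\end{proof}

\end{document}
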